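\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\p}{\partial}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\id}{\mathrm{id}}

\title{Explicit Automorphisms of $\C^n$ That Are Not Compositions of Overshears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that for every $n\ge2$ the holomorphic automorphism
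$(z_1e^{f},z_2e^{-f},z_3,\ldots,z_n)$ of $\C^n$, where $f=1/\Gamma(z_1z_2\cdots z_n)$, is not a finite composition of overshears. For $n\ge3$ this solves the problem of exhibiting such a map, whose existence Anders\'en and Lempert obtained by a Baire category argument. The map still cannot be factored if all polynomial automorphisms and all automorphisms of $\C^{n-1}$ are admitted as factors. The proof applies derivations of the field $\C$ to Taylor coefficients and uses H\"older's theorem on the Gamma function.
\end{abstract}

\section{Holomorphic automorphism groups}\label{S1}

Let $\Aut(\C^n)$, $n\ge2$, be the group of biholomorphic maps of $\C^n$ onto itself. We write points as $z=(z_1,z')$, where $z'=(z_2,\ldots,z_n)$.

An {\it overshear} is an automorphism which, after a linear change of coordinates, has the form
\begin{equation}\label{over}
\bigl(e^{a(z')}z_1+b(z'),\,z'\bigr),
\end{equation}
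with $a$ and $b$ entire. It is a {\it shear} if $a=0$. The {\it overshear group} $\OS_n$ consists of the finite compositions of overshears. It contains $\GL_n(\C)$ and the translations, and it is the holomorphic counterpart of the group of tame polynomial automorphisms.

Rosay and Rudin (\cite{RR}) asked whether shears generate the group of automorphisms with Jacobian determinant one. Anders\'en (\cite{A}) showed that they do not. Anders\'en and Lempert (\cite{AL}) then proved that $\OS_n$ is a dense but proper subgroup of $\Aut(\C^n)$. In dimension two these results come with a specific map,
\begin{equation}\label{and}
(z_1e^{z_1z_2},\,z_2e^{-z_1z_2})\notin\OS_2\,,
\end{equation}
and $\OS_2$ is known to be an amalgamated free product (\cite{AR}). For $n\ge3$ the proof that $\OS_n\ne\Aut(\C^n)$ rests on the Baire category theorem, and to our knowledge no specific automorphism has been shown to lie outside $\OS_n$. We refer to \cite[Chapter 4]{F} and \cite{FK} for accounts of the subject.

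This paper supplies such automorphisms in every dimension (Corollary \ref{explicit}). They come from a general necessary condition for a reparametrized flow to be a composition of overshears (Theorem \ref{main}). The direct analogues of (\ref{and}) will not serve, since they lie in $\OS_n$ as soon as $n\ge3$ (Proposition \ref{tame}).

\section{Derivations and Formal Automorphisms}\label{S2}

Let $R=\C[[x_1,\ldots,x_n]]$. A {\it formal automorphism} is a vector $F\in R^n$ with $F(0)=0$ whose Jacobian matrix $DF$ is invertible over $R$. A {\it formal vector field} is any $W\in R^n$; it acts on $R$ as $\sum W_j\p_j$. Its pullback by $F$ is $F^*W=(DF)^{-1}(W\circ F)$, so that
\begin{equation}\label{pull}
(F^*W)(u\circ F)=(Wu)\circ F\qquad\text{for }u\in R\,.
\end{equation}

For a holomorphic map $\Phi$ and a point $q$ of its domain, $\Phi_q$ denotes the Taylor series of $\Phi(q+x)-\Phi(q)$. Thus
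\begin{equation}\label{germ}
(\Phi\circ\Psi)_q=\Phi_{\Psi(q)}\circ\Psi_q\,.
\end{equation}

For a subfield $K\subset\C$, let $\Der_K(\C)$ be the complex vector space of derivations $\delta:\C\to\C$ which vanish on $K$. No continuity is required. Since the characteristic is zero, such a derivation can be prescribed arbitrarily on any set that is algebraically independent over $K$. We let $\delta$ act on power series by acting on their coefficients. This may destroy convergence, which is why we work with formal series. If $G=(G_1,\ldots,G_m)$ has no constant term and $u$ is a power series in $m$ variables, then
\begin{equation}\label{chain}
\delta(u\circ G)=(\delta u)\circ G+\sum_{j=1}^m(\p_ju\circ G)\,\delta G_j\,.
\end{equation}
For a monomial $u$ this is the Leibniz rule, and each coefficient of (\ref{chain}) involves only finitely many monomials of $u$.

\begin{defi}
The {\it variation} of a formal automorphism $F$ with respect to a derivation $\delta$ of $\C$ is the formal vector field $c_\delta(F)=(DF)^{-1}\delta F$.
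\end{defi}

From (\ref{chain}) and the equality $D(F\circ G)=(DF\circ G)\,DG$ we obtain
\begin{equation}\label{cocycle}
c_\delta(F\circ G)=G^*c_\delta(F)+c_\delta(G)\,.
\end{equation}
A factorization of an automorphism therefore expresses its variation as a sum. We need the summands for two kinds of factors.

\begin{exam}\label{finite}
Say that $\Phi\in\Aut(\C^n)$ has {\it finite type} if, for each $q\in\C^n$, the coefficients of $\Phi_q$ generate a field of finite transcendence degree over $\Q$. If $\delta$ vanishes on that field, then $c_\delta(\Phi_q)=0$.

Polynomial automorphisms have finite type. So does any automorphism whose components are built from polynomials by sums, products and exponentials, because all its partial derivatives lie in one finitely generated ring of functions. The map (\ref{and}) is an instance.
\end{exam}

\begin{exam}\label{fibered}
Say that $\Phi\in\Aut(\C^n)$ is {\it fibered} if
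$$\Phi(z)=\bigl(e^{a(z')}z_1+b(z'),\,\psi(z')\bigr),$$
with $a,b$ entire and $\psi$ an arbitrary holomorphic automorphism of $\C^{n-1}$. Then $\Phi_q=(Ax_1+B,\,H)$, where $A$, $B$ and $H$ depend only on $x'$, and $A$ is a unit. The equation $D\Phi_q\cdot c_\delta(\Phi_q)=\delta\Phi_q$ for $c_\delta(\Phi_q)=(u_1,u')$ reads
$$DH\cdot u'=\delta H\,,\qquad
Au_1=x_1\,\delta A+\delta B-\sum_{j=2}^n(x_1\,\p_jA+\p_jB)\,u_j\,.$$
So $u'$ does not involve $x_1$, and $u_1$ has degree at most one in $x_1$. Whatever $\delta$ may be, we have
\begin{equation}\label{affine}
\p_1^2u_j=0\qquad\text{for }j=1,\ldots,n\,.
\end{equation}
\end{exam}

\section{Differentially Transcendental Functions}\label{S3}

An entire function $g$ on $\C^k$ is {\it differentially transcendental} if the functions $\p^\alpha g$, $\alpha\in\mathbb N^k$, are algebraically independent over $\Q$. This holds, for example, when the Taylor coefficients of $g$ at some point are algebraically independent over $\Q$. A classical example is provided by \cite{H}.

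\begin{theo}[H\"older]\label{holder}
There is no nonzero polynomial $E$ with complex coefficients such that $E(t,\Gamma(t),\Gamma'(t),\ldots,\Gamma^{(m)}(t))$ vanishes identically.
\end{theo}

A function of one variable satisfies an algebraic differential equation exactly when it and its derivatives generate a field of finite transcendence degree. This field is the same for $\Gamma$ and for $1/\Gamma$. Hence the entire function $1/\Gamma$ is differentially transcendental.

The idea that differential transcendence obstructs a representation by superpositions goes back to Hilbert and Ostrowski (\cite{O}). That argument needs a function of $n$ variables which satisfies no algebraic partial differential equation. Our examples are built from a function of one variable and satisfy many such equations. We will instead pass to a linear problem, of the kind studied by Vitushkin and Henkin (\cite{VH}). The next lemma provides many variations, and the proposition after it limits their number.

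\begin{lemma}\label{many}
Let $g$ be a differentially transcendental entire function on $\C^k$, and let $P:\C^n\to\C^k$ be a polynomial map with algebraically independent components. There is a point $q\in\C^n$ with the following property. For every subfield $K\subset\C$ of finite transcendence degree over $\Q$, the space
$$\{\,\delta(g_{P(q)})\mid\delta\in\Der_K(\C)\,\}\ \cap\ \C[y_1,\ldots,y_k]$$
has finite codimension in $\C[y_1,\ldots,y_k]$.
\end{lemma}

\begin{proof}
A nonzero polynomial with rational coefficients in the $\p^\alpha g$ is a nonzero entire function. It stays nonzero after composition with $P$, since the image of $P$ contains an open set. There are countably many such functions, so we may choose $q$ outside all their zero sets. Write $g_{P(q)}=\sum_{\alpha\ne0}\gamma_\alpha y^\alpha$. The $\gamma_\alpha$ are then algebraically independent over $\Q$.

Let $K$ have transcendence degree $d$, and let $I$ be a maximal set of indices such that $(\gamma_\alpha)_{\alpha\in I}$ is algebraically independent over $K$. If $J$ is a finite set of nonzero indices outside $I$, the $\gamma_\alpha$ with $\alpha\in J$ are algebraic over $K(\gamma_\alpha:\alpha\in I_0)$ for some finite $I_0\subset I$. Comparing transcendence degrees gives $|I_0|+|J|\le|I_0|+d$. So only finitely many indices lie outside $I$.

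For $\alpha\in I$, choose $\delta\in\Der_K(\C)$ with $\delta\gamma_\alpha=1$ and $\delta\gamma_\beta=0$ for the other $\beta\in I$. Then $\delta(g_{P(q)})$ is $y^\alpha$ plus a linear combination of the finitely many monomials $y^\beta$, $\beta\notin I$. The lemma follows.
\end{proof}

Let $\F$ be the field of fractions of $R$.

\begin{propo}\label{few}
Let $V_1,\ldots,V_s$ be formal vector fields, let $w_1,\ldots,w_s$ be nonzero elements of $\F$, where $s\ge1$, and let $p\in R$ satisfy $V_ip\ne0$ for every $i$. Consider the polynomials $h\in\C[t]$ which admit a representation
\begin{equation}\label{super}
h(p)=\sum_{i=1}^sw_iu_i\qquad\text{with }u_i\in R,\quad V_i^2u_i=0\,.
\end{equation}
These form a finite dimensional vector space.
\end{propo}

\begin{proof}
We first construct one differential operator, with known principal symbol, that kills every sum on the right of (\ref{super}). This is the usual comparison of good filtrations from the theory of $\cD$-modules (see \cite[Appendix D]{HTT}).

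Let $\cD=\F[\p_1,\ldots,\p_n]$ be the ring of differential operators, and let $\cD_j$ consist of those of order at most $j$, with $\cD_j=0$ for $j<0$. The associated graded ring is the polynomial ring $\F[\xi_1,\ldots,\xi_n]$. Write $\sigma$ for the principal symbol. Put
$$L_i=w_i\,V_i^2\,w_i^{-1},\qquad L=L_1L_2\cdots L_s\,.$$
Then $L_i(w_iu_i)=0$ and $\sigma(L_i)=\sigma(V_i)^2$.

Let $M$ be the left module $\bigoplus_i\cD/\cD L_i$, let $M_j$ be the image of $\bigoplus_i\cD_j$ in $M$, and let $e=(1,\ldots,1)\in M_0$. Because symbols commute, for $Q\in\cD_j$ and each $i$ we have
$$LQ-Q\Bigl(\prod_{l\ne i}L_l\Bigr)L_i\in\cD_{j+2s-1}\,.$$
Hence $LM_j\subset M_{j+2s-1}$, and
\begin{equation}\label{drop}
L^re\in\cD e\cap M_{2sr-r}\qquad\text{for all }r\ge1\,.
\end{equation}

The graded module attached to the filtration $\cD e\cap M_j$ of $\cD e$ is a submodule of the finitely generated $\F[\xi]$-module $\bigoplus_jM_j/M_{j-1}$. So it is generated by the classes of finitely many elements $e_l\in\cD e\cap M_{j_l}$, with $j_l\ge0$. Induction on $j$ gives $\cD e\cap M_j=\sum_l\cD_{j-j_l}e_l$. Choose $c\ge0$ such that every $e_l$ lies in $\cD_ce$. Then
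\begin{equation}\label{shift}
\cD e\cap M_j\subset\cD_{j+c}\,e\qquad\text{for all }j\,.
\end{equation}

Take $r=c+1$ and $m=2sr$. By (\ref{drop}) and (\ref{shift}) there is $Q'\in\cD_{m-1}$ with $L^re=Q'e$. The operator $Q=L^r-Q'$ belongs to every left ideal $\cD L_i$, so it kills the right side of (\ref{super}). It has order $m$ and symbol $\prod_i\sigma(V_i)^{2r}$.

By the chain rule there are $a_0,\ldots,a_m\in\F$, not depending on $h$, such that
$$Q\bigl(h(p)\bigr)=\sum_{j=0}^ma_j\,h^{(j)}(p)\,,\qquad a_m=\prod_{i=1}^s(V_ip)^{2r}\ne0\,.$$
Suppose $h_0,\ldots,h_m$ all admit representations (\ref{super}). The square matrix $\bigl(h_l^{(j)}(p)\bigr)$ then kills the nonzero vector $(a_j)$, so the Wronskian $W\in\C[t]$ of $h_0,\ldots,h_m$ satisfies $W(p)=0$. As $p$ is not constant, $W=0$. Therefore $h_0,\ldots,h_m$ are linearly dependent over $\C$.
\end{proof}

\section{Automorphisms of Interest}\label{S4}

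Let $\Theta\ne0$ be a polynomial vector field on $\C^n$ whose flow $\varphi_t$ exists for all $t\in\C$ and consists of polynomial automorphisms. Linear and locally nilpotent vector fields have this property. For an entire function $f$ with $\Theta f=0$ we put
$$\varphi_f(z)=\varphi_{f(z)}(z)\,.$$
Since $f$ is constant on orbits, $\varphi_f\circ\varphi_{f'}=\varphi_{f+f'}$ for any two such functions $f$ and $f'$. In particular $\varphi_f\in\Aut(\C^n)$. It is the time one map of the field $f\Theta$, so it has Jacobian determinant one whenever $\Theta$ has divergence zero.

Two families will concern us. The field $z_1\p_1-z_2\p_2$ gives
\begin{equation}\label{T}
T_f=(z_1e^{f},\,z_2e^{-f},\,z_3,\ldots,z_n)\,,
\end{equation}
where $f$ is an entire function of $z_1z_2,z_3,\ldots,z_n$. For $n\ge3$ the field $z_1\p_3-2z_3\p_2$ gives
\begin{equation}\label{N}
N_f=(z_1,\,z_2-2fz_3-f^2z_1,\,z_3+fz_1,\,z_4,\ldots,z_n)\,,
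\end{equation}
where we will take $f$ to be an entire function of
$$\Delta=z_1z_2+z_3^2+\cdots+z_n^2\,.$$
Both fields have divergence zero. For $n=2$ the map $T_{z_1z_2}$ is (\ref{and}). For $n=3$ the map $N_\Delta$ is Nagata's automorphism, which is not tame as a polynomial automorphism by the theorem of Shestakov and Umirbaev (\cite{SU}).

Many members of these families do factor. The formulas below adapt M.~K.~Smith's proof that Nagata's automorphism is stably tame (\cite{S}).

\begin{propo}\label{tame}
\begin{enumerate}
\item[\rm(a)] If $n\ge3$ and $f$ is a polynomial in $z_1z_2,z_3,\ldots,z_n$, then $T_f\in\OS_n$.
\item[\rm(b)] If $n\ge3$ and $c,\varepsilon\in\C$, then $N_{c\exp(\varepsilon\Delta)}\in\OS_n$.
\item[\rm(c)] For every $f$ as in {\rm(\ref{T})} or {\rm(\ref{N})}, the map $T_f\times\id_\C$ or $N_f\times\id_\C$, respectively, lies in $\OS_{n+1}$.
\end{enumerate}
\end{propo}

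\begin{proof}
(a) The $m$th powers of a dense set of linear forms span all forms of degree $m$. So $f$ is a finite sum of terms $c\lambda^m$ with $\lambda=z_3+az_1z_2+\sum_{j\ge4}b_jz_j$. If $S$ is the shear which replaces $z_3$ by $\lambda$, then $T_{c\lambda^m}=S^{-1}\circ T_{cz_3^m}\circ S$. The map $T_{cz_3^m}$ is a product of two overshears.

(b) For constants $c$ and $b$ one checks that $T_{-b}\circ N_c\circ T_b=N_{c\exp b}$. All these maps preserve $\Delta$. Working on one level set of $\Delta$ at a time, we get
\begin{equation}\label{conj}
N_{c\exp(\varepsilon\Delta)}=T_{-\varepsilon\Delta}\circ N_c\circ T_{\varepsilon\Delta}\,.
\end{equation}
Here $N_c$ is linear, and (a) applies to the other two factors.

(c) Let $\varphi_t$ be either flow. On $\C^n\times\C$ put $A(z,t)=(\varphi_t(z),t)$ and $S(z,t)=(z,t+f(z))$. Then $A$ is a product of two overshears, $S$ is a shear, and $\varphi_f\times\id_\C=S^{-1}\circ A\circ S\circ A^{-1}$.
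\end{proof}

Call a subgroup of $\Aut(\C^n)$ {\it admissible} if it has a set of generators each of which is fibered or has finite type, and which is closed under inversion. The group $\OS_n$ is admissible, being generated by $\GL_n(\C)$ and the maps (\ref{over}). Let $\cG_n$ be the group generated by all fibered automorphisms and all polynomial automorphisms. It is admissible too. It contains $\OS_n$, and it contains $\id_\C\times\psi$ for every holomorphic automorphism $\psi$ of $\C^{n-1}$. We can now state the main result.

\begin{theo}\label{main}
Let $\Theta$ and $\varphi_t$ be as above. Let $P_1,\ldots,P_k$ be algebraically independent polynomials with $\Theta P_j=0$, where $k\ge1$, and let $g$ be a differentially transcendental entire function on $\C^k$. If $\varphi_{g(P_1,\ldots,P_k)}$ lies in an admissible group $G$, then there is $\Psi\in G$ such that none of the functions $P_j\circ\Psi$ depends on $z_1$.
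\end{theo}

\noindent The proof occupies \S\ref{S5}. Here are two consequences.

\begin{corol}\label{explicit}
Let $g=1/\Gamma$, or let $g$ be any other differentially transcendental entire function of one variable. For every $n\ge2$ the automorphism
$$\bigl(z_1e^{g(z_1z_2\cdots z_n)},\ z_2e^{-g(z_1z_2\cdots z_n)},\ z_3,\ldots,z_n\bigr)$$
has Jacobian determinant one and does not lie in $\cG_n$. In particular it is not a finite composition of overshears. For $n\ge3$ the same is true of $N_{g(\Delta)}$.
\end{corol}

\begin{proof}
Let $P$ be $z_1z_2\cdots z_n$ in the first case and $\Delta$ in the second. It is homogeneous, say of degree $d$, and its $n$ partial derivatives are linearly independent over $\C$. If the automorphism lay in $\cG_n$, Theorem \ref{main} would give an automorphism $\Psi$ with $\p_1(P\circ\Psi)=0$. The image $V=\sum V_j\p_j$ of $\p_1$ under $\Psi$ would be a nowhere vanishing holomorphic vector field with $VP=0$. But the homogeneous part of degree $d-1$ of $VP$ is $\sum_jV_j(0)\,\p_jP$, which is not zero.
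\end{proof}

When $k=n-1$, the theorem determines exactly when a factorization exists.

\begin{corol}\label{iff}
Suppose $k=n-1$ in Theorem \ref{main}. Then $\varphi_{g(P_1,\ldots,P_{n-1})}$ lies in $\OS_n$ if and only if some element of $\OS_n$ conjugates it to a single overshear.
\end{corol}

\begin{proof}
One direction is clear. For the other, take $\Psi\in\OS_n$ as in the theorem. The $n-1$ functions $P_j\circ\Psi$ depend only on $z'$, and their differentials are linearly independent on a dense open set. The pullback of $\Theta$ by $\Psi$ kills all of them, so it is a multiple of $\p_1$. Hence $\Psi^{-1}\circ\varphi_{g(P_1,\ldots,P_{n-1})}\circ\Psi$ maps each line $z'=\text{const}$ biholomorphically onto itself. An automorphism with this property has the form (\ref{over}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S5}

Put $P=(P_1,\ldots,P_k)$, and suppose
$$\varphi_{g(P)}=F_r\circ\cdots\circ F_2\circ F_1\,,$$
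where each $F_i\in G$ is fibered or has finite type. We may take $F_1=\id$. Let $I$ be the set of indices $i$ for which $F_i$ is fibered. Set $\Psi_1=\id$ and $\Psi_i=F_{i-1}\circ\cdots\circ F_1$ for $2\le i\le r+1$. For $i\in I$ let $V_i$ be the holomorphic vector field on $\C^n$ obtained by pulling back $\p_1$ by $\Psi_i$.

If $V_iP_1=\cdots=V_iP_k=0$ for some $i\in I$, then $\Psi=\Psi_i^{-1}$ has the required property. Assume there is no such $i$. The linear forms $\ell$ on $\C^k$ with $V_i(\ell\circ P)=0$ then form a proper subspace for each $i\in I$, so we can choose $\ell$ with
\begin{equation}\label{ell}
V_i(\ell\circ P)\ne0\qquad\text{for all }i\in I\,.
\end{equation}
We will reach a contradiction by computing one variation in two ways.

Choose $q$ as in Lemma \ref{many}. Put $t_0=g(P(q))$, $\tau=g(P)-t_0$ and $F_{r+1}=\varphi_{-t_0}$. The last map is polynomial, so it has finite type. The automorphism
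$$\Phi=\varphi_\tau=F_{r+1}\circ F_r\circ\cdots\circ F_1$$
fixes $q$. Let $K$ be the field generated by the coordinates of $q$, the coefficients of $P$ and $\Theta$, and the coefficients of the series $(F_i)_{\Psi_i(q)}$ for $i\notin I$, $1\le i\le r+1$. It has finite transcendence degree over $\Q$. Let $\delta\in\Der_K(\C)$. From now on holomorphic vector fields are identified with their Taylor series at $q$.

We first compute $c_\delta(\Phi_q)$ from the flow. The Taylor series of $\varphi_t(q+x)-q$ in the variables $(t,x)$ is
$$E(t,x)=x+\sum_{m\ge1}\frac{t^m}{m!}\,(\Theta^mz)(q+x)\,,$$
where $\Theta^mz=(\Theta^mz_1,\ldots,\Theta^mz_n)$. Its coefficients lie in $K$. Since $\tau(q)=0$, we have $\Phi_q(x)=E(\tau_q(x),x)$. Now (\ref{chain}) and the equation $\p_t\varphi_t=\Theta\circ\varphi_t$ give
$$\delta\Phi_q=\delta\tau_q\cdot\Theta(q+\Phi_q)\,.$$
The map $\Phi$ commutes with every $\varphi_t$, so $D\Phi\cdot\Theta=\Theta\circ\Phi$. It follows that $c_\delta(\Phi_q)=\delta\tau_q\cdot\Theta$. Finally $\tau_q=g_{P(q)}\circ P_q$ and $\delta P_q=0$. Using (\ref{chain}) once more, we get
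\begin{equation}\label{first}
c_\delta(\Phi_q)=\bigl(\delta(g_{P(q)})\circ P_q\bigr)\,\Theta\,.
\end{equation}

We now compute it from the factorization. By (\ref{germ}) and (\ref{cocycle}),
$$c_\delta(\Phi_q)=\sum_{i=1}^{r+1}\bigl((\Psi_i)_q\bigr)^*\,c_\delta\bigl((F_i)_{\Psi_i(q)}\bigr)\,.$$
The terms with $i\notin I$ vanish, by Example \ref{finite} and the choice of $K$. For $i\in I$, let $u_{ij}$ be the $j$th component of $c_\delta\bigl((F_i)_{\Psi_i(q)}\bigr)$ composed with $(\Psi_i)_q$, and let $W_{ij}=\bigl((\Psi_i)_q\bigr)^*\p_j$. Note that $W_{i1}=V_i$. By (\ref{affine}) and (\ref{pull}),
\begin{equation}\label{second}
c_\delta(\Phi_q)=\sum_{i\in I}\sum_{j=1}^nu_{ij}\,W_{ij}\,,\qquad V_i^2u_{ij}=0\,.
\end{equation}
The series $u_{ij}$ depend on $\delta$, but the fields $V_i$ and $W_{ij}$ do not.

Choose a nonzero component of $\Theta$, and let $w_{ij}\in\F$ be the corresponding component of $W_{ij}$ divided by it. The $w_{ij}$ are not all zero, since $W_{1j}=\p_j$. Comparing (\ref{first}) with (\ref{second}) shows that for every $\delta\in\Der_K(\C)$ there are $u_{ij}\in R$ with
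\begin{equation}\label{both}
\delta(g_{P(q)})\circ P_q=\sum_{i\in I}\sum_{j=1}^nw_{ij}u_{ij}\,,\qquad V_i^2u_{ij}=0\,.
\end{equation}

Let $p=\ell\circ P_q$. By (\ref{ell}) and the identity theorem, $V_ip\ne0$ in $R$ for all $i\in I$. By Lemma \ref{many}, the polynomials $h\in\C[t]$ such that $h\circ\ell=\delta(g_{P(q)})$ for some $\delta\in\Der_K(\C)$ form a subspace of finite codimension in $\C[t]$. For each of them, (\ref{both}) becomes a representation of $h(p)$ of the form (\ref{super}) once the terms with $w_{ij}=0$ are dropped. Proposition \ref{few} says that such polynomials form a finite dimensional space. Since $\C[t]$ has infinite dimension, this is a contradiction, and Theorem \ref{main} follows.

\section{Concluding Remarks and Questions}\label{S6}

Corollary \ref{explicit} also yields examples of finite order. Let $f=1/\Gamma(z_1\cdots z_n)$, and let $\iota$ interchange $z_1$ and $z_2$. Then $\iota\circ T_f=T_{-f/2}\circ\iota\circ T_{f/2}$ is an involution which is conjugate to a linear map but lies outside $\cG_n$. There are symplectic examples as well. On $\C^m\times\C^m$ let $P=\sum z_jw_j$ and $f=1/\Gamma(P)$. The map $(ze^f,we^{-f})$ is the time one map of a Hamiltonian field, and the proof of Corollary \ref{explicit} shows that it is not in $\cG_{2m}$.

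The hypothesis on $g$ cannot be weakened to ordinary transcendence, since $N_{\exp\Delta}\in\OS_n$ by Proposition \ref{tame}(b). Moreover our method cannot detect an automorphism of finite type, because such maps are allowed as factors. It therefore leaves two questions open. For $n\ge3$, is there an automorphism outside $\OS_n$ which is built from polynomials and exponentials? Does Nagata's automorphism $N_\Delta$ lie in $\OS_3$?

The second question is delicate. The map $N_\Delta$ is the locally uniform limit, as $\varepsilon\to0$, of $N_{(\exp(\varepsilon\Delta)-1)/\varepsilon}$. By (\ref{conj}) and the proof of Proposition \ref{tame}(a), each of these maps is a composition of overshears, and the number of factors is bounded independently of $\varepsilon$. So no closed condition satisfied by the compositions of a given length can show that $N_\Delta\notin\OS_3$.

\end{document}
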